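\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{\textbf{Mechanism Design with Sequential-Move Games:\\ The Exact Scope of the Revelation Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{xiong} reduces implementation by sequential-move games to a condition on primitives when the solution concept is additive or monotonic. We show that these two properties are the exact boundary. Consider any solution concept that judges a truthful report against a false one by the joint distribution of their payoffs, and that accepts obviously dominant reports. Xiong's canonical operator decides implementability in every finite environment if and only if the concept is additive or monotonic. For every other such concept, implementability is NP-hard, already with two agents, so no efficiently checkable condition can replace the operator unless $\mathrm{P}=\mathrm{NP}$. We also strengthen the positive result: it holds for games of any ordinal length, and under a weaker hypothesis than dissectibility.
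\end{abstract}

\section{Introduction}

With simultaneous-move games, the revelation principle replaces a search over mechanisms by a list of inequalities (e.g., \citealp{myerson}). With sequential-move games, the designer must also choose the order of her questions, and what each agent knows when answering. These choices matter for solution concepts such as obvious dominance \citep{li} and strong-obvious dominance \citep{pt}. Can the search still be avoided?

\citet{xiong} shows that it can for two families of solution concepts. A concept is \emph{additive} if a report that is acceptable on each cell of a partition of the opponents' types is acceptable on the whole. In this case, simultaneous-move games suffice. A concept is \emph{monotonic} if an acceptable report stays acceptable when the agent learns more. In this case, a social choice function is implementable if and only if the iterates of a \emph{canonical operator} reveal the state. The second result assumes a technical condition called dissectibility, and both assume a finite bound on the length of the game.

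Many natural concepts belong to neither family. Examples arise when agents rank reports by their median payoff, or by a weighted average of their worst and best payoffs (the Hurwicz criterion). One may hope that the canonical operator, or a refinement of it, handles these too. We thus ask:
\begin{equation}
\left(\begin{array}{c}
\text{is there a revelation principle for a solution concept}\\
\text{that is neither additive nor monotonic?}
\end{array}\right)\label{question}
\end{equation}

We study (\ref{question}) for \emph{criteria}. A criterion is an arbitrary rule that accepts or rejects a truthful report against a false one, given the conditional joint distribution of the two payoffs. We require only that it accept when the worst truthful payoff is at least the best payoff from lying. No continuity, transitivity or functional form is imposed. Perfect Bayesian equilibrium, weak dominance*, max-min equilibrium and obvious dominance, as formulated by \citet{xiong}, are all criteria.

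We provide three results. First, we extend Xiong's revelation principle (Theorem \ref{th:positive}). We allow games of any ordinal length, and we replace dissectibility by the weaker requirement that committing to a smaller set of own types never makes truth-telling harder. Second, we prove the converse (Theorem \ref{th:scope}). For every criterion that is neither additive nor monotonic, the canonical operator rejects an implementable social choice function, even with two agents and independent types. Third, we show that this failure cannot be repaired (Theorem \ref{th:dichotomy}). For \emph{every} such criterion, implementability is NP-hard. Thus, if a revelation principle is to yield an efficiently checkable condition and $\mathrm{P}\neq\mathrm{NP}$, the answer to (\ref{question}) is no for all criteria. The last two results are our main contribution.

The framework, the canonical operator, and the notions of additivity and monotonicity are due to \citet{xiong}. For obvious dominance, \citet{ag}, \citet{bg}, \citet{mackenzie} and \citet{pt} reduce the search to games of public announcements, and \citet{mackenzie} allows very general infinite trees. \citet{gl} characterize obviously strategy-proof implementation with finite but unbounded plays, and decide it in polynomial time by repeatedly asking for the finest safe answer. The proof of Theorem \ref{th:positive} adapts their arguments and Xiong's.

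Outside expected utility, \citet{rms} show that static mechanisms are without loss of generality for a sophisticated agent if and only if all types maximize expected utility, and \citet{azz} show that dynamic mechanisms can extract almost the full surplus. Both papers use lotteries that the designer resolves over time. Our mechanisms are deterministic, and our main question is whether a suitable dynamic mechanism can be found without search. Theorem \ref{th:dichotomy} is a dichotomy in the sense of \citet{schaefer}, although it does not use his theorem.

Section \ref{sec:summary} explains the dichotomy informally, and Section \ref{sec:model} sets up the model. Section \ref{sec:positive} treats additive and monotonic concepts. Section \ref{sec:tools} develops the tools for the converse, which is stated and applied in Section \ref{sec:negative}. Section \ref{sec:conclusion} discusses what remains open. Omitted proofs are in the Appendix.

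\section{The dichotomy: a conceptual summary}\label{sec:summary}

Under an additive concept, information never helps to elicit the truth, so the designer may tell the agents nothing. Under a monotonic concept, information never hurts, so she may tell them everything as early as possible. The canonical operator covers both cases. In each round, it asks every agent for as much as she can safely disclose, and it publishes the answers.

If a criterion is neither additive nor monotonic, information sometimes helps and sometimes hurts. By the first fact, we can build an agent who will not speak until she has been told something. By the second, we can make her refuse if she is told the wrong thing. The designer must then choose a partition of the opponent's types that meets many constraints at once, and such a choice can encode an NP-complete problem.

The difficulty is that we know almost nothing about the criterion. The two failures supply a few accepted payoff distributions and a few rejected ones, and the criterion may be arbitrary elsewhere. Hence, when the encoded problem has a solution, our mechanism must produce \emph{exactly} distributions known to be accepted. When it has none, \emph{every} mechanism must produce one known to be rejected.

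We need two constructions, according to how information hurts. In the first, learning the opponent's type can ruin incentives forever, and we encode hypergraph coloring. In the second, the harm disappears once the opponent's type is fully known. We then keep each agent waiting for the other, and we encode exact cover.

\section{Model}\label{sec:model}

An \emph{environment} consists of a finite set $\mathcal{I}$ of agents, a set of states $\Theta=\times_{i\in\mathcal{I}}\Theta_i$, a set $\mathcal{X}$ of outcomes, a utility function $u_i^a:\mathcal{X}\to\mathbb{R}$ for each type $a\in\Theta_i$, and a social choice function $f:\Theta\to\mathcal{X}$. A \emph{box} is a set $E=\times_iE_i$ with $\varnothing\neq E_i\subset\Theta_i$. Inclusions are weak, and $P(a)$ denotes the cell of a partition $P$ that contains $a$.

\subsection{Mechanisms}

A \emph{mechanism} starts at the box $\Theta$. At each box $E$ that it reaches, it either stops, or names a mover $i$ and a partition $P^E$ of $E_i$ into at least two cells. The mover announces the cell $A$ containing her type, and play continues at $A\times E_{-i}$. At a limit ordinal, play continues at the intersection of the boxes visited so far. Since the boxes shrink strictly, the play at state $\theta$ stops after an ordinal number $\len(\theta)$ of moves. The boxes that are reached are called \emph{nodes}. The nodes containing $\theta$ are exactly those on its play.

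A mechanism also specifies an equivalence relation $\sim$ on non-terminal nodes, whose classes are the information sets. Equivalent nodes have the same mover $i$, the same set $E_i$, and the same partition. We require perfect recall: if $E\sim E'$ and a node $F\supsetneq E$ has the same mover as $E$, then $F\sim F'$ for some node $F'\supsetneq E'$. The \emph{belief set} of the mover $i$ at $E$ is
\[
B^E=\bigcup_{E'\sim E}E'_{-i}.
\]
By perfect recall,
\begin{equation}
B^E\subset B^F\quad\text{whenever nodes }E\subset F\text{ have the same mover.}\label{recall}
\end{equation}
A mechanism has \emph{perfect information} if each information set is a single node. It is a \emph{simultaneous-move} mechanism if each agent $i$ moves at most once on each play, with belief set $\Theta_{-i}$.

Mechanisms of bounded length are the pairs of a game and a strategy profile in the class $\mathcal{GS}^{\mathrm{PC}}$ of \citet{xiong}, with each history represented by the states that reach it.

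\subsection{Solution notions and implementation}

A \emph{solution notion} assigns a value $\rho_i(a,a'\mid A,B)\in\{0,1\}$ to each agent $i$, types $a,a'\in\Theta_i$, set $A\subset\Theta_i$ containing $a$, and nonempty set $B\subset\Theta_{-i}$. The value $1$ means that type $a$, with belief set $B$, is willing to announce $A$ rather than imitate $a'$.

\begin{define}\label{def:impl}
A mechanism implements $f$ if $f$ is constant on every terminal node, and, at every non-terminal node $E$ with mover $i$,
\[
\rho_i\bigl(a,a'\mid P^E(a),B^E\bigr)=1\quad\text{for all }a,a'\in E_i\text{ in different cells of }P^E.
\]
We say that $f$ is implementable if some mechanism implements it.
\end{define}

This is Definition 8 of \citet{xiong}, without the bound on length. As there, a deviation consists in imitating another type.

\begin{define}\label{def:props}
A solution notion is
\begin{itemize}
\item normal if $\rho_i(a,a'\mid\{a\},E_{-i})=1$ whenever $f$ is constant on a box $E$ and $a,a'\in E_i$;
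\item cell-monotonic if $\rho_i(a,a'\mid A,B)=1$ implies $\rho_i(a,a'\mid A',B)=1$ for $a\in A'\subset A$;
\item monotonic if $\rho_i(a,a'\mid A,B)=1$ implies $\rho_i(a,a'\mid A,B')=1$ for $\varnothing\neq B'\subset B$;
\item additive if $\rho_i(a,a'\mid\{a\},\Theta_{-i})=1$ whenever $\rho_i(a,a'\mid\{a\},B)=1$ for every cell $B$ of some partition of $\Theta_{-i}$.
\end{itemize}
\end{define}

Xiong calls a notion \emph{regular} if it does not depend on $A$, and \emph{dissectible} if it accepts $A$ exactly when it accepts $\{a,\tilde a\}$ for every $\tilde a\in A$. Both properties imply cell-monotonicity. For example, consider the inequality
\begin{equation}
u_i^a\bigl(f(\tilde a,t)\bigr)\geq u_i^a\bigl(f(a',t')\bigr)\quad\text{for all }t,t'\in B.\label{sod}
\end{equation}
Obvious dominance requires (\ref{sod}) for $\tilde a=a$, and strong-obvious dominance requires it for all $\tilde a\in A$. If we require it for all $\tilde a\in A$ with at most one exception other than $a$, we obtain a notion that is monotonic and cell-monotonic but not dissectible.

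\subsection{Criteria}

A converse needs solution concepts that are defined across environments. Fix $\F\in\{\mathbb{Q},\mathbb{R}\}$. A \emph{finite environment} has finitely many states and outcomes, and includes a full-support prior $\mu$ on $\Theta$. Its utilities and probabilities lie in $\F$. A \emph{law} is a finitely supported distribution on $\F^2$ with probabilities in $\F$. The points of its support are its \emph{atoms}, and $\delta_z$ is the point mass at $z$.

\begin{define}
A criterion is a set $\C$ of laws that contains every law whose smallest first coordinate is at least its largest second coordinate. Laws in $\C$ are accepted, and all others are rejected.
\end{define}

In a finite environment, $\C$ induces the following solution notion: $\rho_i(a,a'\mid A,B)=1$ if and only if $\C$ accepts the law of
\[
(X,Y)=\Bigl(u_i^a\bigl(f(a,t)\bigr),\;u_i^a\bigl(f(a',t)\bigr)\Bigr),\qquad t\sim\mu(\,\cdot\mid a,\ t\in B).
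\]
This notion is regular and normal.

We call $\C$ \emph{additive} if it is closed under mixtures with weights in $\F$. We call it \emph{monotonic} if $L\in\C$ and $\supp L'\subset\supp L$ imply $L'\in\C$. Each property holds if and only if the induced notion has the same property in every finite environment. Indeed, the law on a disjoint union is a mixture of the laws on its parts, every mixture arises in this way, and $\supp L'\subset\supp L$ holds exactly when $L$ is a mixture that puts positive weight on $L'$.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
 & accepted when & additive & monotonic\\ \hline
perfect Bayesian equilibrium & $\mathbb{E}X\geq\mathbb{E}Y$ & yes & no\\ \hline
max-min equilibrium & $\min X\geq\min Y$ & yes & no\\ \hline
weak dominance* & $X\geq Y$ surely & yes & yes\\ \hline
obvious dominance & $\min X\geq\max Y$ & no & yes\\ \hline
Hurwicz, median & see Section \ref{sec:apply} & no & no\\ \hline
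\end{tabular}
\end{center}

The $N$-framing criterion of \citet{mno}, which allows $N$ separate worst-versus-best comparisons, is another monotonic criterion.

\section{Additive and monotonic concepts: revelation principle}\label{sec:positive}

In this section, type sets are arbitrary and $\rho$ is cell-monotonic.

\subsection{The canonical operator}

A partition $P$ of $E_i$ is \emph{safe} at a box $E$ if $\rho_i(a,a'\mid P(a),E_{-i})=1$ whenever $P(a)\neq P(a')$. The trivial partition is safe. Let $P_i^*[E]$ be the common refinement of all safe partitions. It is itself safe: two types that it separates are separated by some safe $P$, and $P_i^*[E](a)\subset P(a)$. The \emph{canonical operator} is
\[
\gamma[E,\theta]=\times_{i\in\mathcal{I}}\,P_i^*[E](\theta_i),\qquad\theta\in E.
\]
For dissectible notions, Xiong builds the same finest safe partition from below. For regular notions, the cells of $P_i^*[E]$ are the connected components of the graph on $E_i$ that joins two types when either is unwilling to separate from the other, given $E_{-i}$.

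Define $\gamma_{(0)}[\theta]=\Theta$ and $\gamma_{(\alpha+1)}[\theta]=\gamma\bigl[\gamma_{(\alpha)}[\theta],\theta\bigr]$, and take intersections at limit ordinals. We say that $\gamma$ is \emph{achievable} if, for every $\theta$, some iterate equals $\{\theta\}$. In that case, $\tau(\theta)$ denotes the least such ordinal. With finitely many states, this is Xiong's achievability.

\begin{theo}\label{th:positive}
Let $\rho$ be normal and cell-monotonic, and either additive or monotonic. Then $f$ is implementable if and only if $\gamma$ is achievable. Moreover, $f$ is implementable with all plays finite if and only if $\gamma$ is achievable with every $\tau(\theta)$ finite, and with plays of bounded finite length if and only if $\gamma$ is achievable with $\tau$ bounded by an integer. If $\rho$ is additive, every implementable $f$ is implemented by a simultaneous-move mechanism.
\end{theo}

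Theorem \ref{th:positive} contains Propositions 1 and 2 of \citet{xiong}.

\subsection{Proof of Theorem \ref{th:positive}}

We use three lemmas, which are proved in Appendix \ref{app:positive}.

\begin{lemma}\label{lem:suff}
If $\gamma$ is achievable, then $f$ is implemented by a mechanism whose play at $\theta$ consists of $\tau(\theta)$ rounds of simultaneous moves, each agent moving at most once per round.
\end{lemma}

\begin{lemma}\label{lem:add}
If $\rho$ is normal and additive and $f$ is implementable, then $\gamma_{(1)}[\theta]=\{\theta\}$ for all $\theta$.
\end{lemma}

\begin{lemma}\label{lem:mon}
If $\rho$ is normal and monotonic and a mechanism implements $f$, then $\gamma_{(\len(\theta)+1)}[\theta]=\{\theta\}$ for all $\theta$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{th:positive}:} Lemma \ref{lem:suff} gives the three ``if'' statements. By Lemmas \ref{lem:add} and \ref{lem:mon}, every implementing mechanism satisfies $\tau(\theta)\leq\len(\theta)+1$, which gives the three ``only if'' statements. The last claim follows from Lemmas \ref{lem:suff} and \ref{lem:add}.\qed

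\section{New tools}\label{sec:tools}

We now fix a criterion $\C$, and work with finite two-agent environments.

\subsection{Two ways in which information hurts}

\begin{lemma}\label{lem:cases}
If $\C$ is neither additive nor monotonic, then one of the following holds.
\begin{enumerate}
\item[(I)] There are accepted laws $S_1,S_2$ and $\lambda\in(0,1)\cap\F$ such that $S=\lambda S_1+(1-\lambda)S_2$ is rejected. There is also an accepted law $U$, with distinct atoms $b$ and $z$, such that every accepted law that is supported in $\supp U$ and has the atom $b$ also has the atom $z$.
\item[(II)] There are an accepted law $U$ and a rejected law $T$ with $\supp T\subset\supp U$. The point mass at each atom of $U$ is accepted, and so is every law whose support is a proper subset of $\supp T$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Suppose that some accepted law has an atom $b$ with $\delta_b$ rejected. Among the accepted laws with the atom $b$, choose $U$ with the fewest atoms. It has an atom $z\neq b$. By minimality, an accepted law supported in $\supp U$ with the atom $b$ has all the atoms of $U$. Since $\C$ is not additive, $S_1$, $S_2$ and $\lambda$ exist, and (I) holds.

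Otherwise, the point mass at each atom of each accepted law is accepted. Since $\C$ is not monotonic, some accepted $U$ has a rejected law supported in $\supp U$. Choose such a rejected law $T$ with the fewest atoms. Then (II) holds.\qed

\medskip
In case (I), $\delta_b$ is rejected. In case (II), $T$ has at least two atoms, and we fix $\eta\in(0,1/2)\cap\F$ with $2\eta T\leq U$.

\subsection{Tests}

A \emph{test} held by type $a\in\Theta_i$ consists of a labeling $\psi:\Theta_{-i}\to\F^2$ and a set of \emph{targets} in $\Theta_i\setminus\{a\}$. It \emph{passes} on $B\subset\Theta_{-i}$ if the law of $\psi(t)$ under $\mu(\,\cdot\mid a,\ t\in B)$ is accepted, and it \emph{fails} otherwise. A move \emph{cuts} the test if it puts the holder and a target in different cells.

\begin{lemma}\label{lem:tests}
Fix finite type sets and a full-support prior, and give each type at most one test. There are utilities on $\mathcal{X}=\Theta$, computable in polynomial time when $\F=\mathbb{Q}$, with the following property. A mechanism implements the identity $f$ if and only if all terminal nodes are singletons, and every test cut by a move passes on the mover's belief set.
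\end{lemma}

\noindent\textbf{Proof:} A type without a test has utility zero everywhere. If $a$ holds a test with labeling $\psi=(\psi^1,\psi^2)$, put
\[
u_i^a(a',t)=\begin{cases}\psi^1(t)&\text{if }a'=a,\\ \psi^2(t)&\text{if }a'\text{ is a target},\\ \min_{t'}\psi^1(t')&\text{otherwise.}\end{cases}
\]
Against a target, the comparison on $B$ produces the law of $\psi$. Every other comparison between distinct types is accepted, by the definition of a criterion.\qed

\medskip
From now on we specify only type sets, priors and tests. Any two states must then be separated. When we describe a mechanism, it has perfect information, and we skip any announcement that has only one possible answer.

A \emph{first move} is a node $E$ with mover $1$ and $E_1=\Theta_1$. Suppose that $|\Theta_1|\geq2$ and the mechanism implements the identity. Until agent $1$ moves, play does not depend on her type. Hence each $t\in\Theta_2$ lies in $E_2$ for exactly one first move $E$. An information set that contains a first move consists of first moves. Therefore,
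\begin{equation}
\text{the belief sets of the first moves form a partition of }\Theta_2.\label{first}
\end{equation}

\section{All other concepts: the converse}\label{sec:negative}

\subsection{The scope of the canonical operator}

\begin{theo}\label{th:scope}
For every criterion $\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\C$ is additive or monotonic.
\item[(b)] In every finite environment, $f$ is implementable if and only if $\gamma$ is achievable.
\item[(c)] The equivalence in (b) holds in every finite environment with two agents and independent types.
\end{enumerate}
Furthermore, simultaneous-move mechanisms implement every implementable $f$, in every finite environment, if and only if $\C$ is additive.
\end{theo}

Among criteria, the last sentence identifies Xiong's ``Category I'' exactly.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:scope}:} Theorem \ref{th:positive} shows that (a) implies (b), and (b) implies (c) trivially. Suppose that (a) fails. We construct an environment with independent types in which $f$ is implementable and $\gamma$ is not achievable.

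\emph{Case (I).} Agent $1$ has three equally likely types $w,x,y$. Agent $2$ has type $(j,\sigma,\zeta)$. Here $j=1$ with probability $\lambda$ and $j=2$ otherwise, $\sigma$ has law $S_j$, and $\zeta$ is independent of $(j,\sigma)$ with law $U$. Type $w$ holds a test with label $\sigma$ and targets $x,y$. Type $x$ holds a test with label $\zeta$ and target $y$. There are no other tests.

Let agent $2$ announce $j$. The two tests now have laws $S_j$ and $U$, so agent $1$ can reveal her type. Then agent $2$ reveals hers. Thus $f$ is implementable.

In the first round of $\gamma$, agent $2$ reveals her type. Agent $1$ reveals nothing, because $S$ is rejected. If $\zeta=b$, the test of $x$ has law $\delta_b$ in all later rounds, so $x$ is never separated from $y$. Thus $\gamma$ is not achievable.

\emph{Case (II).} Write $U=\eta T+(1-\eta)T'$, where $T'$ is a law. Agent $1$ has type $(v,\xi)$, where $v$ is uniform on $\{w,x\}$ and $\xi$ is independent of $v$ with law $T$. Let $Z=\{x\}\times\supp T$. Agent $2$ has type $(\sigma,j,\zeta)$, where $\sigma$ is independent of $(j,\zeta)$ with law $T$. With probability $\eta$, $j=1$ and $\zeta$ has law $T$. Otherwise, $j=2$ and $\zeta$ has law $T'$. The tests are as follows.
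\begin{itemize}
\item Each type $(w,\xi)$ has label $\sigma$ and targets all of $Z$.
\item One type in $Z$ has label $\zeta$ and targets the rest of $Z$.
\item Each type of agent $2$ has label $\xi$ and targets the other types with the same $(\sigma,j)$.
\end{itemize}

Let agent $2$ announce $\sigma$, which cuts no test. The tests of agent $1$ now have laws $\delta_\sigma$ and $U$, so she can reveal her type. The tests of agent $2$ then have law $\delta_\xi$, so she can reveal hers. Thus $f$ is implementable.

Now run $\gamma$ at a state with $v=x$ and $j=1$. In the first round, agent $1$ reveals nothing, and agent $2$ reveals exactly $(\sigma,j)$. In the second round, the test with label $\zeta$ has law $T$, so agent $1$ reveals only that she is in $Z$. Agent $2$ reveals nothing. In the resulting box, the labels $\zeta$ and $\xi$ both have law $T$, so neither agent reveals anything more. Since $|Z|\geq2$, $\gamma$ is not achievable.

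Finally, consider the last sentence. Its ``if'' part is in Theorem \ref{th:positive}. If $\C$ is not additive, take the environment of case (I) without the type $y$, the coordinate $\zeta$ and the test of $x$. This uses only $S_1$, $S_2$ and $\lambda$. As before, $f$ is implementable. But the test of $w$ fails on $\Theta_2$, so no simultaneous-move mechanism implements $f$.\qed

\subsection{The dichotomy}

Theorem \ref{th:scope} leaves room for a cleverer operator. To rule one out, let $\F=\mathbb{Q}$ and fix $\C$. The \emph{implementation problem for $\C$} takes a finite environment, given by explicit tables of $u$, $f$ and $\mu$, and asks whether $f$ is implementable.

\begin{theo}\label{th:dichotomy}
If $\C$ is additive or monotonic, the implementation problem for $\C$ is solvable in polynomial time, given membership queries to $\C$. For every other criterion, the problem is NP-hard, even with two agents, and it remains so if mechanisms must have perfect information. If, in addition, membership in $\C$ is decidable in polynomial time, the problem is NP-complete.
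\end{theo}

The hardness statement assumes nothing about the computability of $\C$.

\subsection{Proof of Theorem \ref{th:dichotomy}}

We use two NP-complete problems. \emph{Hypergraph 2-coloring} asks whether the vertices of a 3-uniform hypergraph can be colored red and blue so that no hyperedge is monochromatic \citep{lovasz}. \emph{Exact cover by 3-sets} asks whether some of the given three-element subsets of a finite set form a partition of it \citep{gj}.

Say that a problem \emph{reduces robustly} to implementation if its instances can be mapped in polynomial time to two-agent environments with two properties. For a yes-instance, a perfect-information mechanism implements $f$. For a no-instance, no mechanism implements $f$. The next two lemmas are proved in Appendices \ref{app:one} and \ref{app:two}.

\begin{lemma}\label{lem:one}
In case (I) of Lemma \ref{lem:cases}, hypergraph 2-coloring reduces robustly to implementation.
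\end{lemma}

\begin{lemma}\label{lem:two}
In case (II) of Lemma \ref{lem:cases}, exact cover by 3-sets reduces robustly to implementation.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{th:dichotomy}:} Suppose that $\C$ is additive or monotonic. By Theorem \ref{th:positive}, it suffices to iterate $\gamma$. Any two boxes that occur are nested or disjoint, so fewer than $2|\Theta|$ boxes occur. At each box $E$, the partitions $P_i^*[E]$ are the components of graphs that can be computed with at most $\sum_i|E_i|^2$ membership queries of polynomial size.

For every other criterion, Lemmas \ref{lem:cases}, \ref{lem:one} and \ref{lem:two} give both hardness statements. Finally, a mechanism has fewer than $2|\Theta|$ nodes, and Definition \ref{def:impl} can be verified with polynomially many membership queries. This gives membership in NP.\qed

\subsection{Preferences over lotteries}\label{sec:apply}

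Let $\Phi$ be a real function on finitely supported rational lotteries over rational payoffs. Assume that $\Phi(\delta_1)>\Phi(\delta_0)$, and that $\Phi(p)\geq\Phi(q)$ whenever $\min\supp p\geq\max\supp q$. Let $\C_\Phi$ accept a law when $\Phi$ ranks its first marginal weakly above its second. Consider the following form of the independence axiom, for all rational $\lambda\in(0,1)$:
\begin{equation}
\left(\begin{array}{c}\Phi(p)\geq\Phi(q),\\ \Phi(p')\geq\Phi(q')\end{array}\right)\Longrightarrow\Phi\bigl(\lambda p+(1-\lambda)p'\bigr)\geq\Phi\bigl(\lambda q+(1-\lambda)q'\bigr).\label{indep}
\end{equation}

\begin{coro}
If $\Phi$ satisfies (\ref{indep}), simultaneous-move mechanisms are without loss of generality for $\C_\Phi$. Otherwise, the implementation problem for $\C_\Phi$ is NP-hard.
\end{coro}

\noindent\textbf{Proof:} The criterion accepts $\frac12\delta_{(0,1)}+\frac12\delta_{(1,0)}$ and rejects $\delta_{(0,1)}$, so it is not monotonic. Any two lotteries are the marginals of some law, so it is additive exactly when (\ref{indep}) holds. Apply Theorems \ref{th:scope} and \ref{th:dichotomy}.\qed

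\medskip
Consider the Hurwicz value $\Phi=\alpha\min+(1-\alpha)\max$, with $\alpha$ rational. It satisfies (\ref{indep}) when $\alpha\in\{0,1\}$. For $0<\alpha<1$, it violates (\ref{indep}) at $p=\frac12\delta_0+\frac12\delta_1$, $q=\delta_{1-\alpha}$ and $p'=q'=\delta_1$. So the max-min criterion needs no sequential moves, while any interior weight on the best case makes implementation NP-complete. The same conclusion holds for the lower median, which violates (\ref{indep}) at $p=\frac13\delta_0+\frac23\delta_1$, $q=\delta_1$, $p'=q'=\delta_0$ and $\lambda=\frac23$.

\section{Conclusion}\label{sec:conclusion}

For criteria, the canonical operator succeeds exactly under additivity or monotonicity, and implementation is NP-hard in every remaining case. Two extensions remain open.

First, we do not classify notions that depend on the announced cell $A$. Theorem \ref{th:positive} covers them, but the literal converse is false for them. To see this, modify strong-obvious dominance by waiving (\ref{sod}) for each $\tilde a\in A$ such that $u_i^a(f(\tilde a,t))>u_i^a(f(a,t))$ for some $t\in B$. The new notion is normal and dissectible. It is not additive, because it is obvious dominance when $A=\{a\}$. It is not monotonic, because shrinking $B$ can remove a waiver. Yet any $f$ that is implementable under it is implementable under weak dominance*, hence strategy-proof by Lemma \ref{lem:add}. For such an $f$ no waiver applies, and the notion coincides with strong-obvious dominance. By Lemmas \ref{lem:suff} and \ref{lem:mon}, the canonical operator therefore decides implementability under the new notion in every environment.

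Second, our reductions use correlated priors. This is immaterial for criteria that depend only on the support of the law, such as the Hurwicz criterion. For general criteria with independent types, we have proved that the canonical operator fails, but not that implementation is NP-hard.

\appendix

\section{Proofs}

\subsection{Proofs of Lemmas \ref{lem:suff}--\ref{lem:mon}}\label{app:positive}

\noindent\textbf{Proof of Lemma \ref{lem:suff}:} By induction, the boxes $\gamma_{(\alpha)}[\theta]$ form a partition of $\Theta$ for each $\alpha$, and these partitions refine one another. Round $\alpha$ starts at $E=\gamma_{(\alpha)}[\theta]$. If $E$ is a singleton, the mechanism stops. Otherwise some $P_i^*[E]$ is nontrivial, because $\gamma$ is achievable. The agents with nontrivial partitions announce their cells of $P_i^*[E]$ in a fixed order. The nodes of agent $i$ in the round that starts at $E$ form one information set.

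Two nodes in this information set have passed through the same boxes at the start of every earlier round, so perfect recall holds. The belief set is $E_{-i}$ and $P_i^*[E]$ is safe, so the incentive condition of Definition \ref{def:impl} holds. All terminal nodes are singletons.\qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:add}:} Fix an implementing mechanism, an agent $i$, and types $a\neq a'$. For $t\in\Theta_{-i}$, let $E(t)$ be the last node containing both $(a,t)$ and $(a',t)$. It exists because nodes at limit ordinals are intersections. Either $E(t)$ is terminal, or agent $i$ moves there and separates $a$ from $a'$. Conversely, suppose that $a,a'\in E_i$ and that the node $E$ is terminal or separates them. Then $E=E(t')$ for every $t'\in E_{-i}$.

It follows that the sets $E(t)_{-i}$ form a partition of $\Theta_{-i}$, and that every node equivalent to a non-terminal $E(t)$ is of the form $E(t')$. Merging cells within information sets gives a partition of $\Theta_{-i}$. Each cell $B$ of it is either the belief set at a node that separates $a$ from $a'$, or the set $E_{-i}$ of a terminal node with $a,a'\in E_i$. We have $\rho_i(a,a'\mid\{a\},B)=1$, by cell-monotonicity in the first case and by normality in the second.

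Additivity now gives $\rho_i(a,a'\mid\{a\},\Theta_{-i})=1$. Hence the partition into singletons is safe at $\Theta$ for every agent.\qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:mon}:} Let $E^\alpha$, for $\alpha\leq\len(\theta)$, be the play at $\theta$. We show by induction that $\gamma_{(\alpha)}[\theta]\subset E^\alpha$. The claim is clear at $0$, and it passes to limit ordinals.

Suppose that $F=\gamma_{(\alpha)}[\theta]$ is contained in $E=E^\alpha$, and that agent $i$ moves at $E$. The restriction of $P^E$ to $F_i$ is safe at $F$, by cell-monotonicity, monotonicity and $F_{-i}\subset B^E$. Hence $P_i^*[F](\theta_i)\subset P^E(\theta_i)$, and so $\gamma_{(\alpha+1)}[\theta]\subset E^{\alpha+1}$.

Thus $f$ is constant on $\gamma_{(\len(\theta))}[\theta]$. By normality, the partitions into singletons are safe at this box.\qed

\subsection{Proof of Lemma \ref{lem:one}}\label{app:one}

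In both reductions, we give each test of agent $1$ a positive weight for every type of agent $2$. If type $a$ holds the test, these weights are the entries $\mu(a,\cdot)$ of the prior, before the whole prior is normalized. A set of types \emph{carries} a measure $m$ in a test if, for each point of $\F^2$, the total weight of the types in the set with that label is the mass of $m$ at that point. A set of $D$ types can be made to carry any nonzero nonnegative measure with at most $D$ atoms, by dividing the mass of an atom equally among several types.

\medskip
\noindent\textbf{Construction.} Let the hypergraph have vertex set $V$ and hyperedge set $\mathcal{E}$. We may assume that it has two disjoint hyperedges, since adding a hyperedge on new vertices does not affect colorability. Write
\[
U=q\delta_z+Q,
\]
where $Q$ has no mass at $z$, so that $Q(b)=U(b)>0$. Fix an atom $s$ of $S_1$. Let $D\geq2$ bound the numbers of atoms of $U$, $S_1$ and $S_2$. Define
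\[
J=V\cup\{p_k,r_k:k\in\mathcal{E}\}\cup\{g,g'\},\qquad\Theta_2=J\times\{+,-\}\times\{1,\dots,D\},
\]
where $p_k$, $r_k$, $g$ and $g'$ are new symbols. Let $N=|J|$ and $\varepsilon=\min\{U(b),S_1(s)\}/N$. For $j\in J$ and $c\in\{+,-\}$, the \emph{bundle} $(j,c)$ consists of the $D$ types $(j,c,\cdot)$. A \emph{half} is a union of bundles that contains exactly one of $(j,+)$ and $(j,-)$ for each $j\in J$.

For each hyperedge $k$, define a test $\psi_k$ as follows.
\begin{itemize}
\item For $v\in k$, the bundle $(v,+)$ carries $\varepsilon\delta_b+q\delta_z$, and $(v,+,1)$ is its only type with label $z$.
\item The bundle $(r_k,+)$ carries $\varepsilon\delta_b+Q$.
\item Each of $(p_k,+)$ and $(p_k,-)$ carries $Q-(N-1)\varepsilon\delta_b$.
\item Every other bundle carries $\varepsilon\delta_b$.
\end{itemize}
Consider a half that contains $n$ of the three bundles $(v,+)$ with $v\in k$. It carries $nq\delta_z+2Q$ if it contains $(r_k,+)$, and $nq\delta_z+Q$ otherwise. Thus,
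\begin{equation}
\psi_k\text{ has law }U\text{ on the half if }\left(\begin{array}{l}n=2\text{ and the half contains }(r_k,+),\text{ or}\\ n=1\text{ and it does not.}\end{array}\right)\label{half}
\end{equation}

For each $c\in\{+,-\}$, define a test $\varphi_c$ as follows, with $\kappa=3(1-\lambda)/\lambda$.
\begin{itemize}
\item The bundle $(g',c)$ carries $S_1$, and $(g',-c)$ carries $\kappa S_2$.
\item Each of $(g,+)$ and $(g,-)$ carries $S_1-(N-2)\varepsilon\delta_s$.
\item Every other bundle carries $\varepsilon\delta_s$.
\end{itemize}
The whole of $\Theta_2$ carries $3S_1+\kappa S_2=(3/\lambda)S$, so $\varphi_c$ fails on $\Theta_2$. A half that contains $(g',c)$ carries $2S_1$, so $\varphi_c$ passes on it. If a half contains $(g',-c)$, then $\varphi_c$ passes on this bundle, with law $S_2$, and on the rest of the half, with law $S_1$.

Agent $1$ has a type $w$, and types $x_k,y_k$ for each $k\in\mathcal{E}$. Type $w$ holds $\varphi_+$, with all the $x_k$ as targets. Type $x_k$ holds $\psi_k$, with target $y_k$. Type $y_k$ holds $\varphi_-$, with target $w$. Agent $2$ holds no tests. Lemma \ref{lem:tests} supplies the utilities. Since $\C$ is fixed, the construction takes polynomial time.

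\medskip
\noindent\textbf{A coloring gives a mechanism.} Fix a proper coloring. Let $H_+$ be the half that contains $(v,+)$ exactly when $v$ is red, contains $(r_k,+)$ exactly when $k$ has two red vertices, and contains all of $(p_k,+)$, $(g,+)$ and $(g',+)$. Its complement $H_-$ is also a half. By (\ref{half}), every $\psi_k$ passes on both halves. Agent $2$ first announces her half.

After $H_+$, agent $1$ announces which $x_k$ she is, or that she is none of them. This cuts only $\varphi_+$ and the $\psi_k$, which pass on $H_+$. Agent $2$ then announces whether she is in the bundle $(g',+)$. The test $\varphi_-$ passes after either answer, and it is the only test left to cut. So agent $1$ can reveal her type.

After $H_-$, agent $1$ announces which $y_k$ she is, or that she is none of them. This cuts only $\varphi_-$ and the $\psi_k$, which pass on $H_-$. Agent $2$ announces whether she is in $(g',-)$. The remaining test $\varphi_+$ passes after either answer, and agent $1$ reveals her type.

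In both cases, agent $2$ finally reveals her type.

\medskip
\noindent\textbf{A mechanism gives a coloring.} Suppose that some mechanism implements $f$. Every nontrivial partition of $\Theta_1$ separates $w$ from some $x_k$ or $y_k$, and so cuts $\varphi_+$ or $\varphi_-$. Both fail on $\Theta_2$. Hence the partition in (\ref{first}) has at least two cells. Let $B$ be any one of them. We claim that
\begin{equation}
\psi_k(t)=b\text{ for some }t\in B\quad\Longrightarrow\quad(v,+,1)\in B\text{ for some }v\in k.\label{hit}
\end{equation}
Let $F$ be the first move with $t\in F_2$, so that $B^F=B$. Let $E\subset F$ be the node that separates $(x_k,t)$ from $(y_k,t)$. Agent $1$ moves at $E$, and (\ref{recall}) gives $t\in B^E\subset B$. The law of $\psi_k$ on $B^E$ is accepted, is supported in $\supp U$, and has the atom $b$. By (I), it has the atom $z$. The only types with label $z$ are the $(v,+,1)$ with $v\in k$, which proves (\ref{hit}).

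Since there are two disjoint hyperedges, every type of agent $2$ has label $b$ under some $\psi_k$. By (\ref{hit}), $B$ therefore contains some $(v_0,+,1)$. Now take any hyperedge $k$. Either $v_0\in k$, or $\psi_k(v_0,+,1)=b$ and (\ref{hit}) applies. In both cases, $B$ contains $(v,+,1)$ for some $v\in k$.

This holds for every cell $B$. Fix one cell, and color $v$ red if $(v,+,1)$ lies in it and blue otherwise. As there is a second cell, every hyperedge has both colors.\qed

\subsection{Proof of Lemma \ref{lem:two}}\label{app:two}

Let the instance consist of a set $\Omega$ with $|\Omega|\geq6$ and triples $C_1,\dots,C_m$ with $m\geq1$. Fix an atom $s$ of $T$, and write $T=p\delta_s+R$, where $R\neq0$ has no mass at $s$. A \emph{lock} is a test whose labels lie in $\supp T$. Its \emph{key} is the set of types with label $s$. By (II),
\begin{equation}
\text{a lock passes on every nonempty set that is inside its key or disjoint from it.}\label{lock}
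\end{equation}

\medskip
\noindent\textbf{Tests of agent 1.} Let $D=\max\{3,|\supp U|\}$ and $\Theta_2=\Omega\times\{1,\dots,D\}$. The \emph{block} $e\in\Omega$ consists of the types $(e,\cdot)$. We identify a subset of $\Omega$ with the union of its blocks.

For $c\in\{1,2\}$, define a lock $\Lambda_c$ with key $K_c=\Omega\times\{c\}$. In each block $e$, the type $(e,c)$ carries $p\delta_s$, and the other types together carry $R$. Thus $\Lambda_c$ has law $T$, and fails, on every nonempty union of blocks.

Each triple $C_j$ has $|\Omega|$ tests, of two kinds.
\begin{itemize}
\item For each $e\in C_j$, there is a test in which block $e$ carries $U-2\eta T$ and every other block carries $\eta T$. It has law $U$ on $C_j$, and law $T$ on every nonempty $G\subset\Omega$ with $e\notin G$.
\item For each $r=1,\dots,|\Omega|-3$, there is a test in which each block of $C_j$ carries $(rp/3)\delta_s$ and every other block carries $R$. It has law $\delta_s$ on $C_j$, and law $T$ on every $G\supset C_j$ with $|G|=3+r$.
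\end{itemize}
Consequently, for nonempty $G\subset\Omega$,
\begin{equation}
\text{all tests of }C_j\text{ pass on }G\iff G=C_j.\label{exact}
\end{equation}

\medskip
\noindent\textbf{Types of agent 1.} There are \emph{hubs} $w_0,\dots,w_m$. For each test of each $C_j$, there is a \emph{checker} of $C_j$, who holds that test with target $w_j$. There are also types $d_1$ and $d_2$, and a type $o_y$ for each atom $y\neq s$ of $T$. These last types hold no tests.

For $1\leq j\leq m$, the hub $w_{j-1}$ holds $\Lambda_2$, and its targets are the checkers of $C_j$. The hub $w_0$ has the additional target $d_1$. The hub $w_m$ holds $\Lambda_1$, and its targets are $d_2$ and all the $o_y$. Let $W_j$ consist of $w_j$ and its targets. The sets $W_0,\dots,W_m$ partition $\Theta_1$. The only tests that link two of them are those of the $C_j$, which link $W_{j-1}$ to $W_j$.

\medskip
\noindent\textbf{Tests of agent 2, and the prior.} Type $(e,3)$ holds no test. Every other type in block $e$ holds a lock with the single target $(e,3)$. The key is $\{d_2\}$ for type $(e,2)$, and $\{d_1\}$ for the others. We complete the prior so that each of these locks has law $T$ on $\Theta_1$.

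The entries $\mu(a,t)$ are already fixed when $a$ is a hub or a checker. Fix an atom $s'\neq s$ of $T$, and consider a type $t$ whose lock has key $\{d_c\}$. It labels $d_c$ by $s$, each $o_y$ by $y$, and every remaining type by $s'$. Set $\mu(d_{3-c},t)=\mu(o_{s'},t)=1$. All types with label $s'$ now have weights, and we define $M$ so that their total weight is $MT(s')$. Set $\mu(d_c,t)=Mp$, and $\mu(o_y,t)=MT(y)$ for $y\neq s,s'$. Then $\Theta_1$ carries $MT$ in the lock of $t$. For $t=(e,3)$, set the missing entries to $1$.

Normalizing gives a full-support prior, and Lemma \ref{lem:tests} supplies the utilities. The construction takes polynomial time.

\medskip
\noindent\textbf{An exact cover gives a mechanism.} Fix an exact cover. The mechanism has six steps.
\begin{enumerate}
\item Agent $2$ announces the triple $C_j$ of the cover that contains her block. This cuts no test.
\item Agent $1$ announces whether she is in $W_0\cup\dots\cup W_{j-1}$ or in $W_j\cup\dots\cup W_m$. This cuts only the tests of $C_j$, which pass by (\ref{exact}). The announced set contains exactly one of $d_1$ and $d_2$. Let $d_c$ be the one that it omits.
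\item Agent $2$ announces whether she is in $K_c$. This cuts only the locks held by the types $(e,c)$. Their key is $\{d_c\}$, so they pass by (\ref{lock}).
\item Agent $1$ announces whether she is $d_{3-c}$. This cuts only a lock $\Lambda_c$, which passes by (\ref{lock}) and step 3.
\item Agent $2$ reveals her type. The set of remaining types of agent $1$ is either $\{d_{3-c}\}$ or disjoint from $\{d_1,d_2\}$, so all locks of agent $2$ pass by (\ref{lock}).
\item Agent $1$ reveals her type. Her belief set is a singleton and all labels are atoms of $U$, so all her tests pass by (II).
\end{enumerate}

\medskip
\noindent\textbf{A mechanism gives an exact cover.} Suppose that some mechanism implements $f$. If agent $2$ moves at a node with $E_1=\Theta_1$, her belief set is $\Theta_1$, on which all her locks fail. She therefore cannot split a block. By induction along plays, $E_2$ is a union of blocks at every node with $E_1=\Theta_1$. So the belief set of each first move is a union $G$ of blocks.

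The locks $\Lambda_1$ and $\Lambda_2$ fail on $G$, so the move keeps each $W_j$ within one cell. The move is nontrivial, so it separates $W_{j-1}$ from $W_j$ for some $j$. It then cuts all tests of $C_j$, and (\ref{exact}) gives $G=C_j$. By (\ref{first}), the belief sets of the first moves form an exact cover of $\Omega$.\qed

\end{document}
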